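\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\free}{\mathrm{free}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\title[Semiclassical limit for mixed states: a short proof]{A short proof of the semiclassical limit of cubic\\ Nonlinear Schr\"odinger equations for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
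We give a short proof of the theorem of Han-Kwan and Rousset which derives a singular Vlasov equation from cubic Nonlinear Schr\"odinger equations for mixed states, when the data have finite regularity and are stable in the quantum Penrose sense. The proof rests on an energy identity with one explicit Fourier multiplier, and uses neither Fourier integral operators nor pseudodifferential calculus. It also gives a stronger result: the uniform estimates lose no derivative, the density gains half a derivative, and less regularity and decay are required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The semiclassical Hartree and Wigner equations}

We consider the limit $\eps\to0$ in the Hartree equation
\begin{equation}\label{eq:hartree}
i\eps\pa_t\gamma=\Big[-\frac{\eps^2}{2}\Delta+V_\eps*\rho_\gamma,\gamma\Big],\qquad \rho_\gamma(t,x)=\gamma(t,x,x),
\end{equation}
whose unknown is a self-adjoint operator $\gamma(t)$ on $L^2(\R^d)$, identified with its kernel. The interaction has range $\eps$, in the sense that $\wh{V_\eps}(k)=\wh V(\eps k)$. We assume throughout that
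\[
\wh V\ \text{is real, even, bounded and Lipschitz},
\]
and we set $c_V=\wh V(0)$. The choice $V=\pm\delta_0$ gives the defocusing and focusing cubic Nonlinear Schr\"odinger equations (NLS) for mixed states.

In terms of the Wigner transform
$f_\eps(t,x,v)=(2\pi)^{-d}\int e^{-iv\cdot y}\gamma(t,x+\frac{\eps y}2,x-\frac{\eps y}2)\,dy$,
equation \eqref{eq:hartree} becomes the Wigner equation
\begin{equation}\label{eq:wigner}
\pa_tf_\eps+v\cdot\nabla_xf_\eps+B_\eps[\rho_{f_\eps},f_\eps]=0,\qquad f_\eps|_{t=0}=f^0_\eps,
\end{equation}
where $\rho_f=\int f\,dv$ and, with $D_v=-i\nabla_v$,
\begin{equation}\label{eq:defB}
B_\eps[\rho,f]=\frac i\eps\Big((V_\eps*\rho)\big(x-\tfrac\eps2D_v\big)-(V_\eps*\rho)\big(x+\tfrac\eps2D_v\big)\Big)f.
\end{equation}
The formal limit of $B_\eps[\rho,f]$ is $B_0[\rho,f]:=-c_V\nabla_x\rho\cdot\nabla_vf$. One thus expects the singular Vlasov equation
\begin{equation}\label{eq:vb}
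\pa_tf+v\cdot\nabla_xf-c_V\nabla_x\rho_f\cdot\nabla_vf=0,
\end{equation}
called the Vlasov--Benney equation when $c_V>0$.

\subsection{Previous results}

We recall the works closest to ours, and refer to \cite{HKR25} for a fuller account.

\medskip\noindent{\bf Unscaled potentials.}
When the interaction does not depend on $\eps$, the limit from Hartree to Vlasov was obtained by compactness in \cite{LP,MM}, and with rates in strong norms in \cite{BPSS,LS}, among others. The Coulomb potential is within reach of these methods, but the Dirac mass is not.

\medskip\noindent{\bf Singular Vlasov equations.}
The force in \eqref{eq:vb} is one derivative less regular than the density, and the equation is in general ill-posed in Sobolev spaces \cite{BN,HKN}. In their study of the quasineutral limit, Han-Kwan and Rousset \cite{HKR16} solved it for Sobolev data satisfying a stability condition of Penrose type \cite{Pen}. An extension to the optimal stability condition, joint with Carrapatoso, is announced in \cite{HKR25}.

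\medskip\noindent{\bf NLS.}
Pure states of WKB form were treated in \cite{Ger,Gre}, and mixed states with analytic regularity in \cite{BB}. For mixed states with finite regularity, the limit from \eqref{eq:wigner} to \eqref{eq:vb} is the main theorem of Han-Kwan and Rousset \cite{HKR25}, which extends their earlier work with Chaub on Schwartz potentials (see \cite[Section 1.5]{HKR25}). Their proof, the only one we know of, goes through four stages. The derivatives of top order are gathered in a pseudodifferential system. The propagator of this system is approximated by a matrix-valued Fourier integral operator, whose phase solves a Hamilton--Jacobi equation. An averaging lemma for such operators is proved by non-stationary phase and an operator-valued Calder\'on--Vaillancourt theorem. The equation for the density is then inverted in a pseudodifferential calculus with a large parameter. Our purpose is to give a proof which needs none of these constructions.

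\subsection{Main result}

We keep the functional setting of \cite{HKR25}, which is built on the vector fields
\[
V_\pm=\eps\nabla_x\pm2iv,\qquad X_\pm=\eps\nabla_v\pm2ix.
\]

\begin{definition}
For $m,r\in\mathbb N$, $s\in\R$, and functions $f(x,v)$ and $\rho(x)$, we set
\[
\|f\|_{\cH^m_r}=\sum_{|\alpha|\le m}\ \sum_{\substack{|\beta|+|\beta'|\le r\\|\sigma|+|\sigma'|\le r}}\big\|V_+^\beta X_-^{\beta'}V_-^\sigma X_+^{\sigma'}\pa_{x,v}^\alpha f\big\|_{L^2},
\qquad
\|\rho\|_{H^s_r}=\big\|\la D_x\ra^s\la\eps D_x\ra^r\rho\big\|_{L^2}.
\]
These norms depend on $\eps$. For $s,r\in\R$, we also use the norm $\|f\|_{\rH^s_r}=\|\la v\ra^r\la D_{x,v}\ra^sf\|_{L^2}$, which does not, and which is classically equivalent to $\|\la v\ra^rf\|_{H^s}$.
\end{definition}

The stability condition is that of \cite{HKR25}; for homogeneous states it appears in \cite{LeS}.

\begin{definition}
The quantum Penrose function of a profile $\mathbf f(v)$ is
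\[
\mathcal P_{\mathrm{quant}}(\lambda,\eta,\mathbf f)=-2\wh V(\eta)\int_0^{+\infty}e^{-\lambda s}\sin\Big(\frac{s|\eta|^2}2\Big)(\mathcal F_v\mathbf f)(s\eta)\,ds,\qquad\re\lambda>0,\ \eta\in\R^d.
\]
A function $f(x,v)$ satisfies the $c_0$ quantum Penrose condition if
\begin{equation}\label{eq:penrose}
|1-\mathcal P_{\mathrm{quant}}(\lambda,\eta,f(x,\cdot))|\ge c_0\qquad\text{for all }x,\eta\in\R^d\text{ and }\re\lambda>0.
\end{equation}
\end{definition}

\begin{thm}\label{thm:main}
Let $r\ge d+5$ and $m\ge d/2+8$ be integers, and let $M_0,c_0>0$. Consider real-valued data $(f^0_\eps)_{\eps\in(0,1]}$ with the following two properties.

\smallskip\noindent{\bf A1. Regularity.} For every $\eps$, $\|f^0_\eps\|_{\cH^m_r}\le M_0$.

\smallskip\noindent{\bf A2. Stability.} For every $\eps$, $f^0_\eps$ satisfies the $c_0$ quantum Penrose condition.

\smallskip\noindent
Then there are $T,M>0$, depending only on $d,V,m,r,M_0,c_0$, such that \eqref{eq:wigner} has a unique solution $f_\eps\in C([0,T];\cH^m_r)$ for every $\eps\in(0,1]$, and the following holds.

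\step{Uniform bounds.} For every $\eps\in(0,1]$,
\begin{equation}\label{eq:uniform}
\|f_\eps\|_{L^\infty(0,T;\cH^m_r)}+\|\rho_{f_\eps}\|_{L^2(0,T;H^{m+1/2}_r)}\le M.
\end{equation}

\step{Convergence.} If $f^0_\eps\to f^0$ in $L^2(\R^{2d})$, then \eqref{eq:vb} has a solution $f\in C([0,T];\rH^{m-1}_r)\cap L^\infty(0,T;\rH^m_r)$ with datum $f^0$ and with $\rho_f\in L^2(0,T;H^{m+1/2})$, such that for every $\delta>0$,
\begin{equation}\label{eq:convergence}
\lim_{\eps\to0}\Big(\sup_{[0,T]}\|f_\eps-f\|_{\rH^{m-\delta}_{r-\delta}}+\|\rho_{f_\eps}-\rho_f\|_{L^2(0,T;H^{m+1/2-\delta})}\Big)=0.
\end{equation}
\end{thm}

Some comments are in order.

\begin{itemize}
\item Theorem \ref{thm:main} contains \cite[Theorem 1.4]{HKR25}. There, $\wh V$ is smooth with bounded derivatives, $\eps$ is small, and
\[
r\ge2d+2\lfloor d/2\rfloor+8,\qquad m\ge\min(10d+d/2+14+r,\ 3d+6+2r).
\]
The bounds and the convergence are stated there with one derivative less for $f_\eps$, and half a derivative less for $\rho_{f_\eps}$.
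\item The proof gives a rate of convergence, see \eqref{eq:cauchy}.
\item No result of \cite{HKR16,HKR25} is assumed. Apart from basic Fourier analysis and the contraction principle, we only use the Paley--Wiener theorem on the half-line.
\end{itemize}

\subsection{Notations}

The Fourier transform is $\mathcal Fu(k)=\wh u(k)=\int e^{-ik\cdot y}u(y)\,dy$, and $(\eta,\xi)$ is dual to $(x,v)$, so that $\wh{\rho_f}(\eta)=\wh f(\eta,0)$. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\la\eta,\xi\ra=(1+|\eta|^2+|\xi|^2)^{1/2}$. The scalar product of $L^2(\R^{2d})$ is $(\cdot,\cdot)$, and $L^p_TX$ stands for $L^p(0,T;X)$. The free transport operator is
\[
\mathcal T_0=\pa_t+v\cdot\nabla_x,\qquad\wh{\mathcal T_0u}=(\pa_t-\eta\cdot\nabla_\xi)\wh u.
\]
The averaging effect will be measured in the two dual norms
\[
\|u\|_Y=\|\mu(D)u\|_{L^2},\qquad\|u\|_{Y'}=\|\mu(D)^{-1}u\|_{L^2},\qquad\mu(\eta,\xi)=\la\eta\ra^{1/2}\la\xi\ra^{-2}.
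\]
We always take $T\le1$. Implicit constants in $\lesssim$ may depend on $d$, $V$, the indices of the spaces, and the parameters $K,c_0$ of Definition \ref{def:adm}. They never depend on $\eps$ or $T$.

\section{Strategy and organization of the paper}

\subsection{Strategy}

Derivatives of a solution and differences of solutions both satisfy a linearized equation
\begin{equation}\label{eq:lin}
\mathscr Tg+B_\eps[\rho_g,f]=R,\qquad\mathscr T:=\mathcal T_0+B_\eps[\varrho,\cdot],
\end{equation}
with a given background $(\varrho,f)$ and a harmless remainder $R$. Everything thus reduces to one estimate for \eqref{eq:lin}, Theorem \ref{thm:lin}. The difficulty is that $B_\eps[\rho_g,f]$ costs one derivative of $\rho_g$.

As in \cite{HKR16,HKR25}, we recover this derivative by velocity averaging, reduce to free transport in short time, and conclude with the Penrose condition. The use of $V_\pm$ and $X_\pm$, their commutation with $B_\eps$, and the fact that they control the density without loss of weight are also ideas of \cite{HKR25}; we reprove what we need. What is new is the way each step is carried out.

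\step{Averaging by a positive commutator.}
We perform an energy estimate with the multiplier
\begin{equation}\label{eq:defq}
q(\eta,\xi)=\frac{|\eta|+\eta\cdot\xi/\la\xi\ra}{|\eta|+\la\xi\ra}.
\end{equation}
It is a modification of the multiplier $\frac{\eta}{|\eta|}\cdot\frac{\xi}{\la\xi\ra}$ with which Jabin, Lin and Tadmor \cite{JLT} proved averaging lemmas of the type of \cite{GLPS} for free transport. See \cite{AL} for a related energy method, \cite{Doi} for the analogous proof of local smoothing for Schr\"odinger equations, and \cite{GM,GMM} for other averaging lemmas for the Wigner equation. The denominator in \eqref{eq:defq} makes the commutator with $B_\eps[\varrho,\cdot]$ bounded uniformly in $\eps$. It follows that $\mathscr T^{-1}$ maps $L^2_TY'$ into $L^2_TY$, a gain of one full derivative in $x$.

\step{Comparison with free transport.}
The term $B_\eps[\varrho,\cdot]$ has size $|\xi|$, and free transport creates large frequencies $\xi$. But it only does so in the direction $-\eta$, where $q$ is $O(\la\xi\ra^{-1})$. Since moreover $q\ge0$, the same energy estimate shows that $\mathscr T^{-1}-\mathcal T_0^{-1}$ is $O(\sqrt T)$ from $L^2_TY'$ to $L^2_TY$. This replaces the parametrix. Separating incoming from outgoing directions in this way is in the spirit of the propagation estimates of scattering theory \cite{Mou}.

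\step{Quantum Penrose stability.}
We are left with a Volterra equation for $\rho_g$. A wave packet transform, as in C\'ordoba and Fefferman \cite{CF}, freezes position and frequency up to an error $O(\sqrt T)$. Each frozen equation is a scalar convolution equation in time, to which \eqref{eq:penrose} applies directly.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the elementary estimates and states Theorem \ref{thm:lin}. The averaging lemma is proved in Section \ref{sec:aver}. In Section \ref{sec:density} we use the Penrose condition and prove Theorem \ref{thm:lin}. Theorem \ref{thm:main} is deduced in Section \ref{sec:end}.

\section{Preliminaries for the Wigner equation}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:density}, we let $\eps\in[0,1]$ and write $B$ for $B_\eps$. The value $\eps=0$ will serve in the proof of convergence.

\subsection{Functional inequalities}

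Let $\mathcal Z_r$ be the set of products, in any order, of at most $r$ components of $(V_+,X_-)$ and at most $r$ components of $(V_-,X_+)$, the identity included. Let $\mathcal V_r\subset\mathcal Z_r$ consist of the products with no factor $X_\pm$. For $f(x,v)$ and $\rho(x)$, we set
\[
f^\sharp(\eta,\xi)=\sum_{Z\in\mathcal Z_r}|\wh{Zf}(\eta,\xi)|,\qquad\rho^\sharp(\eta)=\la\eps\eta\ra^r|\wh\rho(\eta)|.
\]
The commutator of any two components of $V_\pm,X_\pm,\nabla_x,\nabla_v$ is a constant of modulus at most $4$. Reordering the factors therefore gives
\begin{equation}\label{eq:sharp}
\|f\|_{\cH^m_r}\simeq\|\la\eta,\xi\ra^mf^\sharp\|_{L^2},\qquad(\pa^\alpha f)^\sharp\lesssim\la\eta,\xi\ra^{|\alpha|}f^\sharp.
\end{equation}
Let $\|f\|_{\bH^m_r}=\sum_{|\alpha|\le m}\|\la x,v\ra^r\pa^\alpha f\|_{L^2}$; this norm does not depend on $\eps$. As $4iv=V_+-V_-$ and $4ix=X_+-X_-$, we have
\begin{equation}\label{eq:embed}
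\|f\|_{\rH^m_r}\lesssim\|f\|_{\bH^m_r}\lesssim\|f\|_{\cH^m_r},\qquad\|vf\|_{\cH^m_{r-1}}\lesssim\|f\|_{\cH^m_r}.
\end{equation}
For $\eps=0$, the space $\cH^m_r$ is simply $\bH^m_{2r}$. We also record the identities
\begin{equation}\label{eq:comfree}
[V_\pm,\mathcal T_0]=[\nabla_x,\mathcal T_0]=0,\qquad[X_\pm,\mathcal T_0]=V_\mp,\qquad[\nabla_v,\mathcal T_0]=\nabla_x.
\end{equation}
Accordingly, conjugation by the free flow $f\mapsto f(x-tv,v)$ fixes $V_\pm$ and $\nabla_x$, and turns $X_\pm$ into $X_\pm-tV_\mp$ and $\nabla_v$ into $\nabla_v-t\nabla_x$. The free flow is thus a strongly continuous group on $\cH^m_r$, bounded uniformly in $\eps$ for $|t|\le1$.

\begin{lem}\label{lem:trace}
Let $r>d/2$ and $f\in\cH^0_r$. For almost every $\eta$, the function $\wh f(\eta,\cdot)$ is continuous, and for all $\xi_0\in\R^d$,
\begin{equation}\label{eq:trace}
\la\eps\eta\ra^r|\wh f(\eta,\xi_0)|\lesssim\sum_{Z\in\mathcal V_r}\|\wh{Zf}(\eta,\cdot)\|_{L^2(|\xi-\xi_0|\le1)}.
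\end{equation}
In particular,
\begin{equation}\label{eq:rho}
\|\rho_f\|_{H^m_r}\lesssim\|f\|_{\cH^m_r},\qquad\|\rho_f\|_{H^{1/2}_r}\lesssim\sum_{Z\in\mathcal V_r}\|Zf\|_Y.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:embed}, $\wh f(\eta,\cdot)\in H^r$ for almost every $\eta$, which gives the continuity. Fix a smooth $\theta$ supported in the unit ball with $\theta(0)=1$, and define $w(v)$ by $\wh w(\xi)=\theta(\xi-\xi_0)\wh f(\eta,\xi)$. In Fourier variables $V_\pm$ is $i\eps\eta\mp2\nabla_\xi$, which acts on $w$ as multiplication by $i(\eps\eta\pm2v)$. Let $p(v)=\la\eps\eta+2v\ra^r\la\eps\eta-2v\ra^r$. By the Leibniz formula and Plancherel's theorem, $\|pw\|_{L^2}$ is controlled by the right-hand side of \eqref{eq:trace}. One of the two vectors $\eps\eta\pm2v$ has length at least $|\eps\eta|$, so that
\[
p(v)^{-1}\le\la\eps\eta\ra^{-r}\big(\la\eps\eta+2v\ra^{-r}+\la\eps\eta-2v\ra^{-r}\big).
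\]
Hence $|\wh f(\eta,\xi_0)|\le\|w\|_{L^1}\le\|p^{-1}\|_{L^2}\|pw\|_{L^2}\lesssim\la\eps\eta\ra^{-r}\|pw\|_{L^2}$. Taking $\xi_0=0$ gives \eqref{eq:rho}.
\end{proof}

\subsection{The bilinear term and local well-posedness}

Taking the Fourier transform of \eqref{eq:defB}, we find
\begin{equation}\label{eq:Bhat}
\wh{B[\rho,f]}(\eta,\xi)=\frac1{(2\pi)^d}\int b(k,\xi)\wh\rho(k)\wh f(\eta-k,\xi)\,dk,\qquad b(k,\xi)=\frac2\eps\sin\Big(\frac{\eps k\cdot\xi}2\Big)\wh V(\eps k).
\end{equation}
For $\eps=0$, the formula holds with $b(k,\xi)=c_V\,k\cdot\xi$. In all cases,
\begin{equation}\label{eq:b}
|b|\lesssim|k||\xi|,\qquad|\nabla_kb|\lesssim\la\xi\ra,\qquad|\nabla_\xi b|\lesssim|k|.
\end{equation}
Let $\rho\in H^n$ be real, with $n>d/2+1$. Then $B[\rho,\cdot]$ preserves real functions, because $b$ is real and $b(-k,-\xi)=b(k,\xi)$. For $\eps>0$ it is bounded and skew-adjoint on $L^2$, since $\mathcal F_v$ turns \eqref{eq:defB} into multiplication by a bounded imaginary function. For $\eps=0$ it is skew-symmetric in $L^2$, with domain $H^1$.

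Denoting by $*$ the convolution in $\eta$ alone, Young's inequality at fixed $\xi$ gives, for $h(\eta)$, $F(\eta,\xi)$ and $s>d/2$,
\begin{equation}\label{eq:young}
\|h*F\|_{L^2}\lesssim\min\big(\|\la\eta\ra^sh\|_{L^2}\|F\|_{L^2},\ \|h\|_{L^2}\|\la\eta\ra^sF\|_{L^2}\big).
\end{equation}

\begin{lem}\label{lem:B}
Let $r\ge1$ and $n\ge d/2+4$ be integers. Let $Z\in\mathcal Z_r$, $j\in\{0,n\}$, and let $\alpha,\beta$ satisfy $|\alpha|+|\beta|\le n$ and $|\alpha|,|\beta|\le n-1$. Then
\begin{align}
\eps\|B[\rho,f]\|_{\cH^j_r}&\lesssim\|\rho\|_{H^j_r}\|f\|_{\cH^n_r},\label{eq:B1}\\
\|B[\pa_x^\beta\rho,\pa_{x,v}^\alpha f]\|_{\cH^0_r}+\|B[\rho,f]\|_{\cH^{n-1}_r}&\lesssim\|\rho\|_{H^n_r}\|f\|_{\cH^n_r},\label{eq:B2}\\
\|ZB[\rho,f]-B[\rho,Zf]\|_{L^2}&\lesssim\|\rho\|_{H^n_r}\|f\|_{\cH^0_r},\label{eq:B3}\\
\|ZB[\rho,f]\|_{Y'}&\lesssim\|\rho\|_{H^{1/2}_r}\|f\|_{\cH^n_r}.\label{eq:B4}
\end{align}
\end{lem}

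\begin{proof}
Let $B^c$ be the operator \eqref{eq:Bhat} with a symbol $c(k,\xi)$ in place of $b$. In Fourier variables $X_\pm$ is $i\eps\xi\mp2\nabla_\eta$, which commutes with $B^c[\rho,\cdot]$, while
\[
V_\pm B^c[\rho,f]=B^c[\rho,V_\pm f]+B^{L_\pm c}[\rho,f],\qquad L_\pm=i\eps k\mp2\nabla_\xi.
\]
The operator $L_\pm$ annihilates $e^{\pm i\eps k\cdot\xi/2}$ and multiplies $e^{\mp i\eps k\cdot\xi/2}$ by $2i\eps k$. Split the sine in $b$ into these two exponentials. A nonempty product of at most $r$ components of $L_+$ and at most $r$ components of $L_-$ then maps $b$ to a symbol bounded by
\[
C\eps^{-1}\big(|\eps k|+\dots+|\eps k|^r\big)\lesssim|k|\la\eps k\ra^{r-1}.
\]
For $\eps=0$ the final bound is immediate. Therefore
\[
\big|\mathcal F(ZB[\rho,f]-B[\rho,Zf])\big|\lesssim\big(|\eta|\la\eps\eta\ra^{-1}\rho^\sharp\big)*f^\sharp,
\]
and \eqref{eq:B3} follows from \eqref{eq:young}. Since $\eps|b|\lesssim1$ and $|b|\lesssim|k||\xi|$, we also obtain
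\begin{equation}\label{eq:Bsharp}
\eps B[\rho,f]^\sharp\lesssim\rho^\sharp*f^\sharp,\qquad B[\rho,f]^\sharp\lesssim(|\eta|\rho^\sharp)*(\la\xi\ra f^\sharp).
\end{equation}
The other estimates follow from \eqref{eq:sharp} and \eqref{eq:young} once the weights are distributed between the frequency $k$ of $\rho$ and the frequency $(\ell,\xi)$ of $f$, where $\eta=k+\ell$. For \eqref{eq:B1}, we use the first bound in \eqref{eq:Bsharp} and $\la\eta,\xi\ra^j\lesssim\la k\ra^j+\la\ell,\xi\ra^j$. For the first term in \eqref{eq:B2}, we use the second bound and
\[
\la k\ra^{|\beta|+1}\la\ell,\xi\ra^{|\alpha|+1}\le\la k\ra^n\la\ell,\xi\ra^2+\la k\ra^2\la\ell,\xi\ra^n.
\]
The second term in \eqref{eq:B2} reduces to the first by the Leibniz formula. For \eqref{eq:B4}, we use the second bound and $\mu(\eta,\xi)^{-1}|k|\la\xi\ra\lesssim\la k\ra^{1/2}\la\ell,\xi\ra^{7/2}$.
\end{proof}

\begin{prop}\label{prop:lwp}
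Let $\eps>0$, $m\ge d/2+4$, $r>d/2$, and let $f^0_\eps\in\cH^m_r$ be real. Then \eqref{eq:wigner} has a unique maximal solution $f_\eps\in C([0,T^*_\eps);\cH^m_r)$. It is real, and its norm is unbounded if $T^*_\eps<+\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:rho} and \eqref{eq:B1}, $(g,f)\mapsto B[\rho_g,f]$ is a bounded bilinear map on $\cH^m_r$, and it preserves real functions. The contraction principle thus applies to the Duhamel formula for the free flow.
\end{proof}

\subsection{The linearized Wigner equation}

From here to the end of Section \ref{sec:density}, we fix integers $n\ge d/2+7$ and $r>d/2+1$, and constants $K,c_0>0$.

\begin{definition}\label{def:adm}
Let $\varrho\in C([0,T];H^n_r)$ be real and let $f\in C([0,T];\cH^n_r)\cap C^1([0,T];\cH^{n-1}_{r-1})$. The pair $(\varrho,f)$ is admissible if $f(0)$ satisfies the $c_0$ quantum Penrose condition and
\[
\sup_{[0,T]}\Big(\|\varrho\|_{H^n_r}+\|f\|_{\cH^n_r}+\|\pa_tf\|_{\cH^{n-1}_{r-1}}\Big)\le K.
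\]
\end{definition}

Such a pair being given, we set $\mathscr T=\mathcal T_0+B[\varrho,\cdot]$.

\begin{thm}\label{thm:lin}
There is $T_0\in(0,1]$, depending only on $d,V,n,r,K,c_0$, with the following property. Let $\eps\in[0,1]$, $T\le T_0$, and let $(\varrho,f)$ be admissible on $[0,T]$. Let $g,R\in C([0,T];\cH^0_r)$ satisfy
\[
\mathscr Tg+B[\rho_g,f]=R.
\]
If $\eps=0$, assume also that $g\in C([0,T];\cH^n_r)$. Then
\begin{equation}\label{eq:linest}
\|g\|_{L^\infty_T\cH^0_r}+\|\rho_g\|_{L^2_TH^{1/2}_r}\lesssim\|g(0)\|_{\cH^0_r}+\|R\|_{L^1_T\cH^0_r}.
\end{equation}
\end{thm}

The next two sections are devoted to its proof.

\section{A quantum averaging lemma}\label{sec:aver}

The result of this section involves neither the vector fields nor the Penrose condition. It only uses that $\varrho$ is real and that $\|\la k\ra^2\wh\varrho(t)\|_{L^1}\lesssim1$.

\begin{thm}\label{thm:aver}
Let $g,R,S\in C([0,T];L^2)$ satisfy $\mathscr Tg=R+S$. If $\eps=0$, assume also that $g,S\in C([0,T];H^1)$. Let $g^\free$ solve $\mathcal T_0g^\free=S$ with $g^\free(0)=0$. Set
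\[
\Gamma=\|g(0)\|_{L^2}+\|R\|_{L^1_TL^2},\qquad\Sigma=\|S\|_{L^2_TY'},
\]
and assume that $\Sigma$ is finite. Then
\begin{align}
\|g\|_{L^\infty_TL^2}+\|g\|_{L^2_TY}&\lesssim\Gamma+\Sigma,\label{eq:aver1}\\
\|g-g^\free\|^2_{L^2_TY}&\lesssim(\Gamma+\Sigma)(\Gamma+T\Sigma).\label{eq:aver2}
\end{align}
\end{thm}

\subsection{Properties of the multiplier}

\begin{lem}\label{lem:q}
The function $q$ defined in \eqref{eq:defq} satisfies $0\le q\le2$ and
\begin{align}
|q(\eta,\xi)-q(\eta',\xi)|&\le4|\eta-\eta'|/\la\xi\ra,\label{eq:q1}\\
\eta\cdot\nabla_\xi q(\eta,\xi)&\ge\mu(\eta,\xi)^2-4,\label{eq:q2}\\
\la\xi\ra\,q(\eta,\xi)&\le2\la\xi+\tau\eta\ra\qquad\text{for all }\tau\ge0.\label{eq:q3}
\end{align}
\end{lem}

\begin{proof}
The numerator of $q$ lies between $0$ and $2|\eta|$. It is $2$-Lipschitz in $\eta$ and the denominator is $1$-Lipschitz, so $|\nabla_\eta q|\le(2+q)/\la\xi\ra$ almost everywhere. This gives \eqref{eq:q1}. Next,
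\[
\eta\cdot\nabla_\xi q=\frac1{|\eta|+\la\xi\ra}\Big(\frac{|\eta|^2}{\la\xi\ra}-\frac{(\eta\cdot\xi)^2}{\la\xi\ra^3}-q\,\frac{\eta\cdot\xi}{\la\xi\ra}\Big)
\ge\frac{|\eta|^2}{\la\xi\ra^3(|\eta|+\la\xi\ra)}-2\ge\frac{|\eta|-\la\xi\ra}{\la\xi\ra^3}-2.
\]
The last quantity is at least $\la\eta\ra\la\xi\ra^{-3}-4$, whence \eqref{eq:q2}. Finally, \eqref{eq:q3} is trivial for $\eta=0$. Otherwise, with $e=\eta/|\eta|$,
\[
\la\xi\ra q\le\la\xi\ra+e\cdot\xi\le\la\xi+\tau\eta\ra+\tau|\eta|+e\cdot\xi=\la\xi+\tau\eta\ra+e\cdot(\xi+\tau\eta)\le2\la\xi+\tau\eta\ra.\qedhere
\]
\end{proof}

Let $Q=q(D)$ and $B_\varrho=B[\varrho,\cdot]$. The commutator $[Q,B_\varrho]$ has the form \eqref{eq:Bhat} with symbol $(q(\eta,\xi)-q(\eta-k,\xi))b(k,\xi)$, which is $O(|k|^2)$ by \eqref{eq:b} and \eqref{eq:q1}. Young's inequality thus yields
\begin{equation}\label{eq:QB}
\|[Q,B_\varrho]u\|_{L^2}\lesssim\|u\|_{L^2},\qquad\|B_\varrho u\|_{L^2}\lesssim\|\nabla_vu\|_{L^2}.
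\end{equation}

\subsection{Proof of Theorem \ref{thm:aver}}

We apply one energy inequality twice.

\step{Step 1. The energy inequality.}
Let $u$ be either $g$ or $g-g^\free$. Then $u$, $B_\varrho u$ and $\mathcal T_0u$ belong to $C([0,T];L^2)$. For almost every $(\eta,\xi)$, the function $t\mapsto\wh u(t,\eta,\xi-t\eta)$ is absolutely continuous, with derivative $\wh{\mathcal T_0u}(t,\eta,\xi-t\eta)$. We differentiate $(q|\wh u|^2)(t,\eta,\xi-t\eta)$ in time and integrate in all variables, to get
\[
(Qu,u)(t)+\frac1{(2\pi)^{2d}}\int_0^t\!\!\int(\eta\cdot\nabla_\xi q)|\wh u|^2\,d\eta\,d\xi\,ds=(Qu,u)(0)+2\re\int_0^t(Q\mathcal T_0u,u)\,ds.
\]
As $\eta\cdot\nabla_\xi q\ge-4$, Tonelli's theorem justifies this computation and shows that the integral on the left is finite. By \eqref{eq:q2}, we thus have $u\in L^2_TY$. Now $\mathcal T_0u=\mathscr Tu-B_\varrho u$, and $2\re(QB_\varrho u,u)=([Q,B_\varrho]u,u)$ by skew-symmetry. From \eqref{eq:q2} and \eqref{eq:QB} we deduce
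\begin{equation}\label{eq:energy}
(Qu,u)(t)+\int_0^t\|u\|_Y^2\,ds\le2\|u(0)\|^2_{L^2}+C\int_0^t\|u\|^2_{L^2}\,ds+2\re\int_0^t(Q\mathscr Tu,u)\,ds.
\end{equation}
The first term is nonnegative and will be dropped.

\step{Step 2. Proof of \eqref{eq:aver1}.}
Take $u=g$ and add the identity $\|g(t)\|^2_{L^2}=\|g(0)\|^2_{L^2}+2\re\int_0^t(\mathscr Tg,g)\,ds$. Since $1\le1+q\le3$, we obtain
\[
\|g(t)\|^2_{L^2}+\int_0^t\|g\|_Y^2\,ds\le3\|g(0)\|^2_{L^2}+\int_0^t\Big(C\|g\|^2_{L^2}+6\|R\|_{L^2}\|g\|_{L^2}+6\|S\|_{Y'}\|g\|_Y\Big)ds.
\]
We bound the last term by $18\|S\|_{Y'}^2+\frac12\|g\|_Y^2$ and use Gronwall's lemma. This gives
\[
\|g\|^2_{L^\infty_TL^2}+\|g\|^2_{L^2_TY}\lesssim\Gamma^2+\Gamma\|g\|_{L^\infty_TL^2}+\Sigma^2,
\]
and \eqref{eq:aver1} follows.

\step{Step 3. Proof of \eqref{eq:aver2}.}
With $\xi_s=\xi+(t-s)\eta$, we have $\wh{g^\free}(t,\eta,\xi)=\int_0^t\wh S(s,\eta,\xi_s)\,ds$. By \eqref{eq:q3}, $1+\la\xi\ra q(\eta,\xi)\le3\la\xi_s\ra$ for $s\le t$. The Cauchy--Schwarz inequality then gives
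\[
(1+\la\xi\ra q)^2\,|\wh{g^\free}(t,\eta,\xi)|^2\le9\int_0^t\frac{\la\eta\ra}{\la\xi_s\ra^2}\,ds\ \int_0^t|\mu^{-1}\wh S|^2(s,\eta,\xi_s)\,ds.
\]
The first integral is at most $1+\pi$, because $t\le1$ and $\int_\R|\eta|\la\xi+\tau\eta\ra^{-2}d\tau\le\pi$. Integrating in $(\eta,\xi)$, we find
\[
\|g^\free\|_{L^\infty_TL^2}+\|\nabla_vQg^\free\|_{L^\infty_TL^2}\lesssim\Sigma.
\]
Writing $QB_\varrho=[Q,B_\varrho]+B_\varrho Q$ and using \eqref{eq:QB}, we infer that $\|QB_\varrho g^\free\|_{L^\infty_TL^2}\lesssim\Sigma$.

Now take $u=g-g^\free$, so that $u(0)=g(0)$ and $\mathscr Tu=R-B_\varrho g^\free$. We have shown that
\[
\|u\|_{L^\infty_TL^2}\lesssim\Gamma+\Sigma,\qquad\|Q\mathscr Tu\|_{L^1_TL^2}\lesssim\Gamma+T\Sigma.
\]
Hence \eqref{eq:energy} yields $\|u\|^2_{L^2_TY}\lesssim\Gamma^2+T(\Gamma+\Sigma)^2+(\Gamma+T\Sigma)(\Gamma+\Sigma)$, which implies \eqref{eq:aver2}.\qed

\section{Estimates for the density}\label{sec:density}

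Let $(\varrho,f)$ be admissible. For $h(t,x)$, we denote by $\mathcal Lh$ the density of the solution of $\mathcal T_0u=-B[h,f]$, $u(0)=0$. By \eqref{eq:Bhat}, it is given by
\begin{equation}\label{eq:L}
\wh{\mathcal Lh}(t,\eta)=-\frac1{(2\pi)^d}\int_0^t\!\!\int b(\eta-\ell,\tau\eta)\,\wh f(s,\ell,\tau\eta)\,\wh h(s,\eta-\ell)\,d\ell\,ds,
\end{equation}
where, here and below, $\tau=t-s$.

\begin{prop}\label{prop:penrose}
There is $T_1\in(0,1]$, depending only on $d,V,n,r,K,c_0$, such that for $T\le T_1$ and $h\in L^2_TH^{1/2}_r$,
\[
\|h\|_{L^2_TH^{1/2}_r}\le\frac2{c_0}\|h-\mathcal Lh\|_{L^2_TH^{1/2}_r}.
\]
\end{prop}

\subsection{First reductions}

Let $\mathbf H=L^2(0,T)$ and $\omega(\eta)=\la\eta\ra^{1/2}\la\eps\eta\ra^r$. We regard $\varphi=\omega\wh h$ and $\psi=\omega\wh{\mathcal Lh}$ as functions of $\eta$ with values in $\mathbf H$. Then \eqref{eq:L} reads
\begin{equation}\label{eq:psi}
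\psi(\eta)=\frac1{(2\pi)^d}\int A(\ell,\eta)\varphi(\eta-\ell)\,d\ell.
\end{equation}
Here $A(\ell,\eta)$, and its approximation $A_0(\ell,\eta)$, are the integral operators on $\mathbf H$ whose kernels, supported in $\{s\le t\}$, are respectively
\[
-\frac{\omega(\eta)}{\omega(\eta-\ell)}\,b(\eta-\ell,\tau\eta)\,\wh f(s,\ell,\tau\eta)\qquad\text{and}\qquad-b(\eta,\tau\eta)\,\wh f(0,\ell,\tau\eta).
\]

\begin{lem}\label{lem:A}
There is a function $a\ge0$ with $\int\la\ell\ra^{5/2}a(\ell)\,d\ell\lesssim1$ such that, in the operator norm on $\mathbf H$, for almost every $\ell$ and all $\eta,\eta'$,
\begin{align}
\|A_0(\ell,\eta)\|&\lesssim a(\ell),\label{eq:A1}\\
\|A_0(\ell,\eta)-A_0(\ell,\eta')\|&\lesssim T|\eta-\eta'|\,a(\ell),\label{eq:A2}\\
\|A(\ell,\eta)-A_0(\ell,\eta)\|&\lesssim T\la\ell\ra^{5/2}a(\ell).\label{eq:A3}
\end{align}
\end{lem}

\begin{proof}
For a function $F(x,v)$, let $F^*(\ell)=\la\eps\ell\ra^{r-1}\sup_\xi\la\xi\ra^3|\wh F(\ell,\xi)|$. Since $n-4>d/2+5/2$ and $r-1>d/2$, the Cauchy--Schwarz inequality and \eqref{eq:trace} give
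\[
\int\la\ell\ra^{5/2}F^*(\ell)\,d\ell\lesssim\|\la\ell\ra^{n-4}F^*\|_{L^2}\lesssim\|F\|_{\cH^{n-1}_{r-1}}.
\]
We set $a=f(0)^*+(vf(0))^*+\frac1T\int_0^T(\pa_tf)^*\,dt$. This function has the required integrability by admissibility and \eqref{eq:embed}, and for $s\in[0,T]$,
\begin{equation}\label{eq:a}
\la\eps\ell\ra^{r-1}|\wh f(s,\ell,\xi)|+|\nabla_\xi\wh f(0,\ell,\xi)|+\frac1T|\wh f(s,\ell,\xi)-\wh f(0,\ell,\xi)|\lesssim\frac{a(\ell)}{\la\xi\ra^3}.
\end{equation}
We shall use that a kernel bounded by $\kappa(\tau)$ defines an operator of norm at most $\int_0^T\kappa$.

By \eqref{eq:b} and \eqref{eq:a}, the kernel of $A_0$ is $O(|\eta|\la\tau\eta\ra^{-2}a(\ell))$, which gives \eqref{eq:A1}. Its gradient in $\eta$ is bounded by
\[
\big(|\nabla_kb|+\tau|\nabla_\xi b|\big)|\wh f|+\tau|b||\nabla_\xi\wh f|\lesssim\la\tau\eta\ra^2\big(|\wh f|+|\nabla_\xi\wh f|\big)(0,\ell,\tau\eta)\lesssim a(\ell),
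\]
where $b$ is evaluated at $(\eta,\tau\eta)$. This gives \eqref{eq:A2}.

For \eqref{eq:A3}, let $k=\eta-\ell$. We claim that
\[
|k|\,\Big|\frac{\omega(\eta)}{\omega(k)}-1\Big|\lesssim|\ell|\,\omega(\ell).
\]
If $|k|\le2|\ell|$, this follows from $\omega(\eta)\lesssim\omega(k)\omega(\ell)$. If $|k|>2|\ell|$, it follows from the bound $|\nabla\log\omega|\lesssim1/|k|$ on the segment $[k,\eta]$. Together with \eqref{eq:b}, the claim yields
\[
\Big|\frac{\omega(\eta)}{\omega(k)}b(k,\xi)-b(\eta,\xi)\Big|\lesssim|\ell|\,\omega(\ell)\la\xi\ra\le\la\ell\ra^{5/2}\la\eps\ell\ra^{r-1}\la\xi\ra.
\]
By \eqref{eq:a}, the kernel of $A-A_0$ is therefore $O\big(\la\ell\ra^{5/2}a(\ell)+T|\eta|\la\tau\eta\ra^{-2}a(\ell)\big)$, where the second term comes from replacing $f(s)$ by $f(0)$. Integrating in $\tau$ gives \eqref{eq:A3}.
\end{proof}

In particular, \eqref{eq:psi} shows that $\mathcal L$ is bounded on $L^2_TH^{1/2}_r$.

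\subsection{Quantum Penrose stability}

The operator frozen at position $y$ and frequency $\zeta$ is
\[
P(y,\zeta)=\frac1{(2\pi)^d}\int e^{iy\cdot\ell}A_0(\ell,\zeta)\,d\ell.
\]
It acts on $\mathbf H$ as the convolution $u\mapsto\int_0^t\kappa(t-s)u(s)\,ds$ with the bounded and integrable kernel
\[
\kappa(\tau)=-b(\zeta,\tau\zeta)\,\mathcal F_vf(0,y,\tau\zeta),\qquad\tau\ge0.
\]

\begin{lem}\label{lem:frozen}
For all $y,\zeta\in\R^d$ and $u\in\mathbf H$, we have $c_0\|u\|_{\mathbf H}\le\|u-P(y,\zeta)u\|_{\mathbf H}$.
\end{lem}

\begin{proof}
We denote Laplace transforms by a tilde. For $\eps>0$, the change of variable $\tau=\eps s$ shows that
\[
\widetilde\kappa(\lambda)=\int_0^{+\infty}e^{-\lambda\tau}\kappa(\tau)\,d\tau=\mathcal P_{\mathrm{quant}}(\eps\lambda,\eps\zeta,f(0,y,\cdot)).
\]
Hence $|1-\widetilde\kappa|\ge c_0$ on $\{\re\lambda>0\}$. Letting $\eps\to0$ with the profile $f(0,y,\cdot)$ fixed, we get the same bound for $\eps=0$ by dominated convergence.

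The Paley--Wiener theorem \cite[Theorem 19.2]{Rud} states that the Laplace transform is, up to a constant factor, an isometry from $L^2(0,+\infty)$ onto the space of holomorphic functions $G$ on $\{\re\lambda>0\}$ with finite norm $\sup_{\sigma>0}\|G(\sigma+i\cdot)\|_{L^2(\R)}$. Let $F=u-P(y,\zeta)u$, extended by zero for $t>T$. There is thus $w\in L^2(0,+\infty)$ with $\widetilde w=\widetilde F/(1-\widetilde\kappa)$, and $c_0\|w\|_{L^2}\le\|F\|_{L^2}$. It solves $w(t)-\int_0^t\kappa(t-s)w(s)\,ds=F(t)$. On $[0,T]$, $u$ solves the same equation, so $u=w$ there by Gronwall's lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:penrose}}

Fix $\chi_1\in C_c^\infty(\R^d)$ with $\|\chi_1\|_{L^2}=1$, and let $\chi(\eta)=T^{d/4}\chi_1(\sqrt T\eta)$, so that
\begin{equation}\label{eq:chi}
\|\chi\|_{L^2}=1,\qquad\|\nabla\chi\|_{L^2}\lesssim\sqrt T,\qquad\||\eta|\chi\|_{L^2}\lesssim1/\sqrt T.
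\end{equation}
By Plancherel's theorem in $y$, the wave packet transform
\[
W\varphi(y,\zeta)=\frac1{(2\pi)^{d/2}}\int e^{iy\cdot\eta}\chi(\eta-\zeta)\varphi(\eta)\,d\eta
\]
is an isometry from $L^2(\R^d;\mathbf H)$ into $L^2(\R^{2d};\mathbf H)$. Inserting \eqref{eq:psi} and setting $\eta=k+\ell$, we find
\[
W\psi(y,\zeta)-P(y,\zeta)W\varphi(y,\zeta)=\frac1{(2\pi)^{3d/2}}\int e^{iy\cdot\ell}\int e^{iy\cdot k}E(\ell,k,\zeta)\varphi(k)\,dk\,d\ell,
\]
where
\[
E(\ell,k,\zeta)=\chi(k+\ell-\zeta)\big(A(\ell,k+\ell)-A_0(\ell,\zeta)\big)+\big(\chi(k+\ell-\zeta)-\chi(k-\zeta)\big)A_0(\ell,\zeta).
\]
By Lemma \ref{lem:A} and \eqref{eq:chi}, uniformly in $k$,
\[
\Big(\int\|E(\ell,k,\zeta)\|^2d\zeta\Big)^{1/2}\lesssim\Big(T\la\ell\ra^{5/2}+T\||\eta|\chi\|_{L^2}+|\ell|\,\|\nabla\chi\|_{L^2}\Big)a(\ell)\lesssim\sqrt T\,\la\ell\ra^{5/2}a(\ell).
\]
Minkowski's inequality in $\ell$ and Plancherel's theorem in $y$ then give $\|W\psi-PW\varphi\|_{L^2}\le C\sqrt T\|\varphi\|_{L^2}$. Applying Lemma \ref{lem:frozen} at each point $(y,\zeta)$, we conclude that
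\[
c_0\|\varphi\|_{L^2}=c_0\|W\varphi\|_{L^2}\le\|W\varphi-PW\varphi\|_{L^2}\le\|\varphi-\psi\|_{L^2}+C\sqrt T\|\varphi\|_{L^2}.
\]
It remains to choose $T_1$ such that $C\sqrt{T_1}\le c_0/2$.\qed

\subsection{Proof of Theorem \ref{thm:lin}}

Let $T\le T_1$ and $S=-B[\rho_g,f]$. This source is continuous in time with values in $\cH^0_r$ if $\eps>0$, by \eqref{eq:B1}, and in $\cH^{n-1}_r$ if $\eps=0$, by \eqref{eq:B2}. For $Z\in\mathcal Z_r$, we have
\begin{equation}\label{eq:Zg}
\mathscr TZg=R_Z+ZS,\qquad R_Z=ZR+[\mathscr T,Z]g,
\end{equation}
and $\|[\mathscr T,Z]g\|_{L^2}\lesssim\|g\|_{\cH^0_r}$ by \eqref{eq:comfree} and \eqref{eq:B3}. Set
\[
N_g=\|g\|_{L^\infty_T\cH^0_r},\qquad N_\rho=\|\rho_g\|_{L^2_TH^{1/2}_r},\qquad\Gamma_1=\|g(0)\|_{\cH^0_r}+\|R\|_{L^1_T\cH^0_r}+TN_g.
\]
Theorem \ref{thm:aver}, applied to \eqref{eq:Zg} with the pair of sources $(R_Z+ZS,0)$, shows that $Zg\in L^2_TY$. Thus $N_\rho$ is finite by \eqref{eq:rho}.

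We now apply Theorem \ref{thm:aver} with the pair $(R_Z,ZS)$. We have $\Gamma\lesssim\Gamma_1$, and $\Sigma\lesssim N_\rho$ by \eqref{eq:B4}. Summing \eqref{eq:aver1} over $Z\in\mathcal Z_r$ gives
\begin{equation}\label{eq:Ng}
N_g\lesssim\Gamma_1+N_\rho.
\end{equation}
Let $g^\free$ solve $\mathcal T_0g^\free=S$ with zero datum; its density is $\mathcal L\rho_g$. Every $Z\in\mathcal V_r$ commutes with $\mathcal T_0$, so $Zg^\free$ is the free solution with source $ZS$. Using in turn Proposition \ref{prop:penrose}, \eqref{eq:rho} and \eqref{eq:aver2}, we get
\[
N_\rho^2\lesssim\|\rho_g-\mathcal L\rho_g\|^2_{L^2_TH^{1/2}_r}\lesssim\sum_{Z\in\mathcal V_r}\|Zg-Zg^\free\|^2_{L^2_TY}\lesssim(\Gamma_1+N_\rho)(\Gamma_1+TN_\rho).
\]
For small $T$ this implies $N_\rho\lesssim\Gamma_1$, and then $N_g+N_\rho\lesssim\Gamma_1$ by \eqref{eq:Ng}. Decreasing $T$ once more, we absorb the term $TN_g$ in $\Gamma_1$ and obtain \eqref{eq:linest}.\qed

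\section{End of the proof}\label{sec:end}

We now work under the assumptions of Theorem \ref{thm:main}, and we take $n=m-1\ge d/2+7$.

\subsection{The bootstrap argument}

Let $\eps\in(0,1]$, let $f=f_\eps$ be given by Proposition \ref{prop:lwp}, and let $\rho=\rho_f$. Suppose that $M>0$ and $T<T^*_\eps$, $T\le1$, satisfy
\begin{equation}\label{eq:boot}
\|f\|_{L^\infty_T\cH^m_r}\le M,\qquad T(M+M^2)\le1.
\end{equation}
No constant in this subsection depends on $M$.

By the Duhamel formula, \eqref{eq:rho} and \eqref{eq:B2}, we have $\|f\|_{L^\infty_T\cH^{m-1}_r}\lesssim M_0+TM^2\le M_0+1$. The equation, \eqref{eq:embed} and \eqref{eq:B2} show that $f\in C^1([0,T];\cH^{m-2}_{r-1})$, with
\begin{equation}\label{eq:dt}
\|\pa_tf\|_{\cH^{m-2}_{r-1}}\lesssim\|f\|_{\cH^{m-1}_r}+\|f\|^2_{\cH^{m-1}_r}.
\end{equation}
Therefore $(\rho,f)$ is admissible, with a constant $K$ which depends only on $d,V,m,r,M_0$. Let $T_0$ be the corresponding time in Theorem \ref{thm:lin}.

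For $|\alpha|\le m$, the function $g=\pa_{x,v}^\alpha f$ has density $\pa^\alpha\rho$, which is zero if $\pa^\alpha$ contains a derivative in $v$. It solves
\[
\mathcal T_0g+B[\rho,g]+B[\rho_g,f]=R_\alpha,
\]
where $R_0=B[\rho,f]$ and, for $\alpha\ne0$,
\[
R_\alpha=[\mathcal T_0,\pa^\alpha]f-\sum_{\substack{\beta\le\alpha\\\beta\ne0,\alpha}}\binom\alpha\beta B[\pa^\beta\rho,\pa^{\alpha-\beta}f].
\]
By \eqref{eq:comfree} and \eqref{eq:B2}, $\|R_\alpha\|_{\cH^0_r}\lesssim M+M^2$. If $T\le T_0$, we may sum \eqref{eq:linest} over $\alpha$, and we find $C_1\ge1$ such that
\[
\|f\|_{L^\infty_T\cH^m_r}+\|\rho\|_{L^2_TH^{m+1/2}_r}\le C_1\big(M_0+T(M+M^2)\big)\le C_1(M_0+1).
\]
We choose $M=2C_1(M_0+1)$ and $T^\#=\min(T_0,(M+M^2)^{-1})$. For $T\le T^\#$ with $T<T^*_\eps$, the bound $M$ in \eqref{eq:boot} then improves to $M/2$. By continuity, $\|f(t)\|_{\cH^m_r}\le M/2$ for all $t<\min(T^\#,T^*_\eps)$. Proposition \ref{prop:lwp} now gives $T^*_\eps>T^\#$, and \eqref{eq:uniform} holds for every $T\le T^\#$.

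\subsection{Convergence to the singular Vlasov equation}

Constants may now depend on $M$. We write $\rho_\eps=\rho_{f_\eps}$, and $b_\eps$ for the symbol in \eqref{eq:Bhat}.

\step{Step 1. Consistency.}
We view $f_\eps$ as an approximate solution of \eqref{eq:vb}:
\begin{equation}\label{eq:approx}
\mathcal T_0f_\eps+B_0[\rho_\eps,f_\eps]=e_\eps,\qquad e_\eps=B_0[\rho_\eps,f_\eps]-B_\eps[\rho_\eps,f_\eps].
\end{equation}
For $|\beta|\le r$, we have
\[
|\pa_\xi^\beta(b_\eps-b_0)(k,\xi)|\lesssim\eps|k|^2\la\eps k\ra^r\la\xi\ra^2.
\]
For $|\beta|\le1$, this follows from $|\sin z-z|\le z^2$, $|\cos z-1|\le|z|$ and $|\wh V(\eps k)-c_V|\lesssim\eps|k|$. For $|\beta|\ge2$, the left-hand side is $O(\eps^{|\beta|-1}|k|^{|\beta|})$. The $\bH^0_r$ norm is equivalent to the $H^r$ norm of the Fourier transform, so \eqref{eq:Bhat} and \eqref{eq:young} give
\[
\|e_\eps\|_{\bH^0_r}\lesssim\eps\|\rho_\eps\|_{H^m_r}\|f_\eps\|_{\bH^2_r}\lesssim\eps.
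\]

\step{Step 2. The family is Cauchy.}
For $\eps,\eps'\in(0,1]$, the difference $g=f_\eps-f_{\eps'}$ solves
\[
\mathcal T_0g+B_0[\rho_{\eps'},g]+B_0[\rho_g,f_\eps]=e_\eps-e_{\eps'}.
\]
We apply Theorem \ref{thm:lin} with semiclassical parameter $0$ and weight index $r'=\lfloor d/2\rfloor+2$, so that the spaces involved are $\bH^j_{2r'}$ and $\bH^j_{2r'-2}$. Note that $r'>d/2+1$ and $2r'\le d+4<r$. By \eqref{eq:uniform}, \eqref{eq:embed}, \eqref{eq:dt} and {\bf A2}, the pair $(\rho_{\eps'},f_\eps)$ is admissible, uniformly in $\eps$ and $\eps'$. There is thus $T\in(0,T^\#]$, independent of $\eps$ and $\eps'$, such that
\begin{equation}\label{eq:cauchy}
\|f_\eps-f_{\eps'}\|_{L^\infty_T\bH^0_{2r'}}+\|\rho_\eps-\rho_{\eps'}\|_{L^2_TH^{1/2}}\lesssim\|f^0_\eps-f^0_{\eps'}\|_{\bH^0_{2r'}}+\eps+\eps'.
\end{equation}
The data converge in $L^2$ and are bounded in $\bH^0_r$, so they converge in $\bH^0_{2r'}$ by H\"older's inequality. Hence $f_\eps$ has a limit $f$ in $C([0,T];\bH^0_{2r'})$, with $f(0)=f^0$, and $\rho_\eps\to\rho_f$ in $L^2_TH^{1/2}$. Letting $\eps'\to0$ in \eqref{eq:cauchy} gives a rate.

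\step{Step 3. Properties of the limit.}
By weak lower semicontinuity, $f(t)$ is bounded in $\bH^m_r$ on $[0,T]$, and $\rho_f\in L^\infty_TH^m\cap L^2_TH^{m+1/2}$. It suffices to prove \eqref{eq:convergence} for $\delta\in(0,1)$. Uniformly in time, $\la v\ra^{r-\delta}(f_\eps-f)$ tends to $0$ in $L^2$, by H\"older's inequality, and is bounded in $H^m$. By interpolation it tends to $0$ in $H^{m-\delta}$. In the same way, $\rho_\eps\to\rho_f$ in $L^2_TH^{m+1/2-\delta}$. This proves \eqref{eq:convergence}.

These convergences allow us to pass to the limit in \eqref{eq:approx}, so $f$ solves \eqref{eq:vb}. Finally, by \eqref{eq:young},
\[
\|\nabla_x\rho_f\cdot\nabla_vf\|_{\rH^{m-1}_r}\lesssim\|\nabla_x\rho_f\|_{H^{m-1}}\|\la v\ra^r\nabla_vf\|_{H^{m-1}}\lesssim1\quad\text{on }[0,T].
\]
Since the free flow is strongly continuous on $\rH^{m-1}_r$, the Duhamel formula gives $f\in C([0,T];\rH^{m-1}_r)$. The proof of Theorem \ref{thm:main} is complete.\qed

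\end{document}
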